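# Global Stability of a Stringy Black Hole under Perturbations of Arbitrary Size

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the charged black holes of two-dimensional heterotic string theory in the full nonlinear theory, with the tachyon included. For initial data of any size, we prove that whenever a black hole is present its exterior is regular and settles down to a McGuigan–Nappi–Yost solution with $m\ge|q|$. The final hole is not assumed to be non-extremal. When it is non-extremal, the convergence holds up to and on the horizon. The proof uses a monotone mass function for the tachyon, which also gives a sharp Penrose inequality.

---

The two-dimensional black hole of string theory [1,2] and its charged version, due to McGuigan, Nappi and Yost (MNY) [3], have often been tested for stability, with conflicting answers. Hsu, Huang, Lin and Lee [4] perturbed the metric, dilaton and Maxwell field to first order and found no growing mode, whereas Azreg-Aïnou [5] reported one. Small fluctuations of the tachyon, the only propagating field, were found to be stable outside non-extremal holes [6,7], and were argued to be unstable outside the extremal one [8]. In this letter we treat the full nonlinear equations, with data of any size, and prove that every black hole settles down to an MNY solution. Results of this kind are known for a massless scalar in spherically symmetric general relativity, both for large data without charge [9] or away from extremality [10], and for small data up to extremality [11]. They rest on the dominant energy condition, which the tachyon violates.

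We work in signature $(-,+)$ with the MNY action and the standard tachyon terms, as in Ref. [7] up to normalization:

$$
\int d^2x\sqrt{-G}\,e^{-2\phi}\Big[R+4(\nabla\phi)^2+Q^2-\tfrac14F^2-(\nabla T)^2+\tfrac14Q^2T^2\Big].\tag{1}
$$

Set $Q=1$ and $X=e^{-2\phi}=e^r$. Maxwell's equation gives $F^2=-4q^2/X^2$ with a constant $q$, which we take $\ge0$. Write

$$
ds^2=-\frac hX\,du\,dv,\qquad w=\frac{T^2}4,\qquad W=1+w,\qquad V=W-\frac{q^2}{X^2}.
$$

The remaining field equations are

$$
X_{uv}=-\frac{hV}4,\qquad(\ln h)_{uv}=-T_uT_v-\frac{q^2h}{2X^3},\qquad 2XT_{uv}+X_uT_v+X_vT_u=\frac{hT}8,\tag{2}
$$

$$
(X_u/h)_u=-XT_u^2/h,\qquad (X_v/h)_v=-XT_v^2/h.\tag{3}
$$

Let $\partial_+=X_v^{-1}\partial_v$ and $\partial_-=X_u^{-1}\partial_u$ be the derivatives with respect to $X$ along outgoing and ingoing rays. Then $N=-4X_uX_v/h$ obeys

$$
\partial_\pm N=V-XN(\partial_\pm T)^2.\tag{4}
$$

For $T=0$ this integrates to $N=X-2m+q^2/X$, and we recover the MNY solution

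$$
ds^2=-g\,dt^2+dr^2/g,\qquad g=N/X=1-2me^{-r}+q^2e^{-2r}.\tag{5}
$$

Its event horizon is at $X=x_+(m)=m+\sqrt{m^2-q^2}$.

We need two first-order forms of eqs. (2)–(4). Put $\psi=\sqrt X\,T$. Along ingoing rays we use $a=-h/(2X_u)$, $b=aN=2X_v$ and $P=\partial_-\psi$, which satisfy

$$
\partial_-\ln a=X(\partial_-T)^2,\qquad\partial_-b=aV,\qquad\partial_v\ln|X_u|=aV/2,\tag{6}
$$

$$
P_v+\frac{aV}2P=\partial_-\psi_v=\mathcal E,\qquad\mathcal E=\frac{a\psi}{8X}\Big(2V-1-\frac NX\Big).\tag{7}
$$

Along outgoing rays we use $Z=X\partial_+\psi$ and $\mu=X+q^2/X+\psi^2/2-N$, which satisfy

$$
\begin{gathered}
\partial_+\psi=\frac ZX,\qquad\partial_+\mu=\frac{Z^2}X+\frac{N-X}{X^2}\Big(Z-\frac\psi2\Big)^2,\\
\partial_-Z=\frac1{XN}\Big[\Big(\frac{2q^2}X-\mu+\frac{\psi^2}4\Big)Z+\frac\psi4\Big(\mu-\frac{3q^2}X\Big)\Big].
\end{gathered}\tag{8}
$$

Smooth data obeying eq. (3) are given on an ingoing segment $\{v=0,\ 0\le u\le u_1\}$ and an outgoing ray $\{u=0,\ v\ge0\}$. We assume $X>0$, $h>0$ and $X_u<0$ on both. On $u=0$ we assume that $X_v>0$, that $X\to\infty$, and that for some $0<\delta<1$

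$$
|Z|\le CX^{-\delta}.\tag{9}
$$

Nothing is assumed to be small. We say that the ray $u$ *escapes* if the solution is smooth on $[0,u]\times[0,\infty)$ and $X\to\infty$ along the ray. A black hole is present if the ray $u_1$ does not escape. By eq. (3), this is the case whenever $v=0$ contains a point with $X_v\le0$.

**Theorem.** *Suppose that a black hole is present. There is $u_H\in(0,u_1]$ such that the solution is smooth on $[0,u_H]\times[0,\infty)$ and all rays $u<u_H$ escape. On the horizon $u=u_H$, $X$ is non-decreasing and has a finite limit $X_H$. Moreover:*

*(i) For $u<u_H$ there is a Bondi time $\tau(u)$ in which*

$$
ds^2=-\alpha^2(N/X)\,d\tau^2-2\alpha\,d\tau\,dr,
$$

*with $\alpha\to1$ and $\mu\to2m_B(\tau)$ as $X\to\infty$. Null infinity is complete: $\tau\to\infty$ as $u\to u_H$. The Bondi mass $m_B$ decreases to a limit $m_f>0$ with $m_f\ge q$ and $X_H\le x_+(m_f)$. For every $\varepsilon>0$,*

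$$
\sup_{X\ge x_+(m_f)+\varepsilon}\big(|\psi|+|Z|+|\mu-2m_f|+|\alpha-1|\big)\to0\qquad(\tau\to\infty).\tag{10}
$$

*(ii) If $m_f>q$, then $X_H=x_+(m_f)$. Normalize $v$ by $a=1$ at a fixed large value of $X$, and write*

$$
ds^2=-a^2(N/X)\,dv^2+2a\,dv\,dr.
$$

*Then, uniformly from the horizon (included) out to that value of $X$,*

$$
|\psi|+|P|+|\psi_v|+|a-1|+|N-X+2m_f-q^2/X|\to0\qquad(v\to\infty).\tag{11}
$$

*(iii) If $v=0$ contains a point with $X_v\le0$ and $X=X_t\ge q$, then*

$$
m_B(0)\ge m_f\ge\tfrac12\big(X_t+q^2/X_t\big).\tag{12}
$$

*In particular, (ii) applies whenever $X_t>q$.*

The only outside input is the standard local theory of the characteristic problem for the semilinear system (2): smooth solutions exist locally, are unique, preserve eq. (3), and continue as long as $\ln X$, $\ln h$ and $T$ are bounded in $C^1$. Below, $C$ and $c$ denote positive constants that may depend on the data.

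We first show that **the solution continues as long as $X$ stays away from zero**. This is a criterion of the type used in Ref. [12]. Suppose that the solution is smooth on a rectangle $[0,u']\times[0,v']$ with its future corner removed, and that $X\ge c$ there. By eq. (3), $X_u<0$, and by eq. (6), $a$ decreases inward. The Cauchy–Schwarz inequality gives, for $u_0\le u$,

$$
|T(u,v)-T(u_0,v)|^2\le\ln\frac{X(u_0,v)}{X(u,v)}\,\ln\frac{a(u_0,v)}{a(u,v)}.\tag{13}
$$

Hence $a|T|^k$ is bounded for every $k\ge0$. Eq. (6) then bounds $aV$, $b$ and $\ln|X_u|$.

It follows that $|\mathcal E|\le C(1+|\psi|)\le C(1+\sup_u|P|)$, and Gronwall's inequality in eq. (7) bounds $P$. This bounds $T$, $T_u$, $\ln a$ and $\ln h$. Integrating eqs. (7) and (2) bounds $T_v$ and the first derivatives of $\ln h$. The solution therefore extends to the corner.

Let $\mathcal R$ be the union of all rectangles $[0,u]\times[0,v]$ on which the solution is smooth and $X_v>0$. In $\mathcal R$ we have $X\ge X(u_1,0)$, so the solution extends smoothly to the boundary of $\mathcal R$.

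Next we construct **a monotone mass**. The usual mass function $\frac12(X+q^2/X-N)$ has derivative $\frac12[XN(\partial_\pm T)^2-w]$, which has no sign. We correct it by using $W$ as a superpotential. That idea comes from the positive energy theorems of Refs. [13,14], although the function below is, to our knowledge, new. For $N\ge0$ put

$$
S=\sqrt{XN},\qquad Y=XW,\qquad\sigma=S-Xw,\qquad\xi=Y-S=X-\sigma,
$$

and define

$$
M=\begin{cases}
(X^2+q^2-\sigma^2)/2X,&\text{I: }\ \sigma\ge0,\ |\xi|\ge q,\\
(Y^2+q^2-S^2)/2Y,&\text{II: }\ |Y-q|\le S\le Y+q,\\
(X^2+q^2)/2X,&\text{III: }\ \sigma\le0,\ X\ge q,\\
q,&\text{IV: }\ S\le|Y-q|,\ X\le q.
\end{cases}\tag{14}
$$

These regions cover all values of $(X,S,T)$. Regions I and III meet on $\sigma=0$, where their formulas agree. On every other overlap both formulas give $q$, or both give $-q$. Thus $M$ is continuous and locally Lipschitz. It equals $m$ outside the horizon of eq. (5).

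Let a prime denote either $\partial_+$ or $\partial_-$ in $\mathcal R$, and let $z=ST'+T/2$. Eq. (4) gives

$$
2XS\sigma'=\sigma^2+X^2-q^2+2X^2w-X^2(w^2+z^2),
$$

so that in region I

$$
2M'=\frac\sigma S(z^2+w^2)+\frac{w(\xi^2-q^2)}{XS}.\tag{15}
$$

In region II we have $|M|\le q$ and $N=XW^2-2MW+q^2/X$. Inserting this in eq. (4) gives

$$
2WM'=\big[(Y-M)T'+T/2\big]^2+w^2+(q^2-M^2)T'^2.\tag{16}
$$

In regions III and IV it is clear that $M'\ge0$. Hence $M$ is non-decreasing in $v$ and non-increasing in $u$ throughout $\mathcal R$.

On $u=0$, eq. (9) makes $\psi$ bounded. The equation for $\mu$ in (8) is then linear with integrable coefficients, so $\mu$, $\xi$ and $M$ are bounded there. Monotonicity now gives a constant $K\ge\max(q,1)$ such that

$$
|M|\le K,\qquad S\le Y+K\qquad\text{in }\mathcal R.\tag{17}
$$

The second bound holds because $S\ge Y+q$ implies region I, where $\sigma^2=X^2-2MX+q^2$.

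Let $X_0=\max(6K,X(0,0))$, and call $\mathcal R\cap\{X\ge X_0\}$ the far zone. Only regions I and II occur there. In region I we have $\xi=(2MX-q^2)/(X+\sigma)$, and in region II we have $|\xi|\le q$. Thus in the far zone

$$
|\xi|\le3K,\qquad N\ge X/4,\qquad M=\xi+O(1/X).\tag{18}
$$

We can now **locate the horizon**. Let $u_H$ be the supremum of the escaping values of $u$. All rays $u<u_H$ escape, and by eq. (3) they lie in $\mathcal R$. The solution is therefore smooth up to $u=u_H$, where $X_v\ge0$. We claim that $X\le X_0$ on this ray.

Suppose instead that $X(u_H,v')>X_0$. Take $u''$ slightly larger than $u_H$, or $u''=u_1$ if $u_H=u_1$, so that $X>X_0$ and $N>0$ on $[0,u'']\times\{v'\}$. Then $X_v>0$ at earlier $v$ by eq. (3), and at later $v$ by eq. (18). So $[0,u'']\times[0,\infty)\subset\mathcal R$. For $v\ge v'$,

$$
\partial_+\ln|X_u|=\frac VN\le\frac Y{(Y-3K)^2}\le\frac1X+\frac C{X^2}.
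$$

Hence $\partial_u\ln X$ is bounded uniformly in $v$, and the ray $u''$ escapes, which is a contradiction. This proves the claim, and also shows that $u_H>0$.

We turn to **the behaviour near null infinity**. Let $\Lambda=S$ in region I and $\Lambda=Y-M$ in region II. In the far zone $|\Lambda-Y|\le3K\le X/2$, and $\sigma/S\ge1/(3W)$ in region I. Eqs. (15) and (16) therefore give

$$
(\Lambda T'+T/2)^2+w^2\le6WM'.\tag{19}
$$

Write

$$
\psi'=\frac{\sqrt X}\Lambda\Big(\Lambda T'+\frac T2\Big)+\frac{T(\Lambda-X)}{2\sqrt X\,\Lambda},
$$

and use $\Lambda\ge Y/2$, $|T|\le2\sqrt W$ and $|T|\le W$. The result is $|\psi'|\le7\sqrt{M'/X}+3KX^{-3/2}$. Between two points $X_a<X_b$ of any ray in the far zone, we obtain

$$
|\Delta\psi|\le7\sqrt{\Delta M\,\ln(X_b/X_a)}+6KX_a^{-1/2}.\tag{20}
$$

By eq. (19), each escaping ray contains a point in $[X_0,2X_0]$ where $w^2/W\le2$. Hence $|\psi|\le C\sqrt{\ln X}$ in the far zone, uniformly in $u$. Consequently

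$$
\mu=2\xi+\big[q^2-(\psi^2/4-\xi)^2\big]/X
$$

is bounded, and $|\partial_-Z|\le CX^{-2}(1+|Z|)\ln X$. Integrating inward from $u=0$ gives $|Z|\le CX^{-\delta}$ throughout the far zone. So $\psi$ is in fact bounded, and it has a limit $A$ on each escaping ray.

By eq. (3), $\partial_+\ln(-X_u/N)=X(\partial_+T)^2$, which is integrable in $X$. We can therefore define $\tau(u)$, with $\tau(0)=0$, by requiring that $\alpha=-2X_\tau/N$ tend to $1$ at infinity. Then

$$
\partial_+\ln\alpha=(Z-\psi/2)^2/X^2,\qquad dX/d\tau=-\alpha N/2\ \ \text{on ingoing rays}.\tag{21}
$$

Uniformly in the far zone,

$$
|\psi-A(\tau)|+|\mu-2m_B(\tau)|+|\ln\alpha|+|Z|\le CX^{-\delta}.\tag{22}
$$

Here $m_B=\lim_{v\to\infty}M$. It is bounded and non-increasing, so it has a limit $m_f$.

On ingoing rays in the far zone, $|d\ln X/d\tau|\le C$. If $\tau$ were bounded, an ingoing ray starting at large enough $X$ would reach $u_H$ with $X>X_0$, which we have excluded. Hence $\tau\to\infty$. Applying eq. (20) to ingoing rays and letting $v\to\infty$, we also find

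$$
|A(\tau+s)-A(\tau)|^2\le Cs\,\big[m_B(\tau)-m_B(\tau+s)\big].\tag{23}
$$

The bounded function $A$ thus becomes constant on late time intervals of any fixed length.

The next step is to show that **the exterior approaches static solutions**. Let

$$
\mathbf y=(\psi,\mu,\ln\alpha,Z),\qquad\|\mathbf y\|=|\psi|+|\mu|+|\ln\alpha|+X^{\delta/2}|Z|.
$$

Consider a set on which $X\ge c$, $N\ge cX$ and $\|\mathbf y\|\le C$. There, the right sides of the three $\partial_+$ equations in (8) and (21) are Lipschitz in $\mathbf y$ with constant $CX^{-1-\delta/2}$. So is $X^{\delta/2}$ times the right side of the equation for $Z$.

Take a sequence $\tau_n\to\infty$ with $A(\tau_n)\to\bar A$. Replace $\partial_\pm$ by $d/dX$ in these four equations and integrate from infinity. Since the Lipschitz constant is integrable, a contraction argument gives a static solution $\bar{\mathbf y}(X)$ tending to $(\bar A,2m_f,0,0)$, with $\bar Z=O(1/X)$. Let $(X_*,\infty)$, with $X_*\ge0$, be the largest interval on which it exists with $\bar N>0$.

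We claim that, for all $X_1>X_*$ and $s>0$,

$$
\sup\big\{\|\mathbf y-\bar{\mathbf y}\|:\ X\ge X_1,\ |\tau-\tau_n|\le s\big\}\to0,\tag{24}
$$

where the supremum is over points with $v\ge0$ and $u<u_H$.

To prove this, choose $\eta,\beta>0$, depending only on $X_1$ and $\bar{\mathbf y}$, such that $\|\mathbf y-\bar{\mathbf y}\|\le\eta$ implies $N\ge\bar N/2$ and $\alpha N>2/\beta$ for $X\ge X_1$. For large $L$, consider the trapezoid

$$
X_1\le X\le L,\qquad\tau_n-s-\beta(X-X_1)\le\tau\le\tau_n+s.
$$

Let $e(X)$ be the supremum of $\|\mathbf y-\bar{\mathbf y}\|$ over the part of the trapezoid at or beyond $X$. It is a continuous function of $X$. Eqs. (22) and (23) give $e(L)\le CL^{-\delta/2}+o(1)$ as $n\to\infty$, and the same bound holds for $X\ge L$.

As long as $e\le\eta$, both rays through a point of the trapezoid stay in it when followed toward larger $X$, up to $X=L$. Integrating the four equations along these rays gives

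$$
e(X)\le Ce(L)+C\int_X^Le(\tilde X)\,\tilde X^{-1-\delta/2}\,d\tilde X,
$$

with $C$ independent of $L$ and $n$. Hence $e\le Ce(L)$. Taking first $L$ and then $n$ large keeps $e$ below $\eta$ and proves eq. (24).

Now let $X_*<X_1<2X_0$, if such a value exists, and follow the ingoing ray $v=v_n$ through the point $\tau=\tau_n$, $X=2X_0$. Since $X\le X_0$ on the horizon, $v_n\to\infty$. By eqs. (21) and (24), this ray reaches $X_1$ within a Bondi time $2\beta X_0$, and hence before it meets the horizon. So $X(u_H,v_n)<X_1$ for large $n$. In every case, therefore,

$$
X_*\ge X_H>0.\tag{25}
$$

We now prove that **a static solution with $X_*>0$ has no tachyon**. For $q=0$, the infinite mass of tachyon hair on a smooth horizon was found by Peet, Susskind and Thorlacius [15]. Here we may not assume any regularity at $X_*$.

Drop the bars, let a prime denote $d/dX$, and put $a=\alpha\le1$, $b=aN$ and $j=XbT'$. The static equations are

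$$
(\ln a)'=XT'^2=\frac{j^2}{Xb^2},\qquad b'=aV,\qquad j'=-\frac{aT}4.\tag{26}
$$

As in eq. (13), $T^2\le C(1+\ln(1/a))$ near $X_*$, so $|b'|+|j'|\le C\sqrt a$. Since $a$ is non-decreasing, $b$ and $j$ have limits $b_*$ and $j_*$ at $X_*$, with

$$
|b-b_*|+|j-j_*|\le C(X-X_*)\sqrt a.
$$

If $b_*>0$, then $T'$ is bounded and the solution continues past $X_*$. So $b_*=0$. If $j_*\ne0$, then $a'\ge c(X-X_*)^{-2}$ near $X_*$, which contradicts $0<a\le1$. So $j_*=0$. Since $|T|\le C/\sqrt a$, it follows that $jT\to0$ at $X_*$.

Let a dot denote the proper-distance derivative $S\,d/dX$, and let $f=aS=\sqrt{Xab}$. Then $f\to0$ at $X_*$, and $j=f\dot T$. Eq. (4) gives $\dot f=a\Gamma/2$, where $\Gamma=N+XV+X\dot T^2$. The three terms of $\Gamma$ have the derivatives

$$
N'=V-\dot T^2,\qquad(XV)'=W+\frac{q^2}{X^2}+\frac{XTT'}2,\qquad(X\dot T^2)'=\dot T^2-\frac{XTT'}2-XT'^2\,\Gamma.
$$

Adding them gives $(a\Gamma)'=2aW$, that is,

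$$
\ddot f=Wf\ge f.\tag{27}
$$

A positive convex function that tends to zero at the left end of its interval is increasing. So $\dot f^2-f^2$ is non-decreasing. Its limit at the left end is non-negative, and therefore $\dot f\ge f$.

Consider $\Theta=jT+fT^2/2$. It satisfies

$$
\dot\Theta=f(\dot T+T/2)^2+\tfrac12(\dot f-f)T^2\ge0.\tag{28}
$$

At the left end, $\liminf\Theta\ge0$. At infinity,

$$
\dot T+T/2=X^{-1/2}\big[(S/X)Z+(1-S/X)\psi/2\big]=O(X^{-3/2}),
$$

so $\Theta=fT(\dot T+T/2)\to0$. Hence $\Theta\equiv0$, and both terms in eq. (28) vanish. If $T\not\equiv0$, the first term shows that $T$ has no zero. The second then gives $\dot f=f$, and eq. (27) gives $W=1$, a contradiction.

The static solution is therefore eq. (5) with mass $m_f$, and $\bar A=0$. The function $X-2m_f+q^2/X$ must vanish at $X_*>0$, so $m_f>0$, $m_f\ge q$ and $X_*=x_+(m_f)$. Every sequence $\tau_n\to\infty$ has a subsequence along which $A$ converges, so eq. (24) proves eq. (10). Together with eq. (25), this proves (i).

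Part (iii) follows at once. The ray through the given point does not escape, so $x_+(m_f)\ge X_H\ge X_t$, and $X+q^2/X$ is increasing for $X\ge q$.

It remains to prove **convergence up to the horizon** when $m_f>q$. We must exclude energy that hovers forever between $X_H$ and $x=x_+(m_f)$. For this we use the red-shift effect, whose role in such problems was brought out in Ref. [10].

Normalize $v$ by $a=1$ on $X=2X_0$. Along that curve $dv=\alpha\,d\tau$, so $v\to\infty$ together with $\tau$. We use $(v,X)$ as coordinates on the strip $X_h(v)\le X\le2X_0$, where $X_h(v)=X(u_H,v)$. Eqs. (13) and (17) give

$$
T^2\le C\big(1+\ln(1/a)\big),\qquad N\le C(1+T^4),\qquad|\mathcal E|\le Ca|T|(1+T^4).
$$

On $[x+\varepsilon,2X_0]$, part (i) gives $T\to0$ and $N\to\bar N=X-2m_f+q^2/X$. Since $\partial_X\ln b=V/N$, we also have $b\to\bar N$ there.

Choose $q<X_1<X_2<x$, and let $\gamma=1-q^2/X_1^2$. For $X\ge X_1$ we have $b_X\ge\gamma a$ and $b\ge0$. Thus

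$$
\int_{\max(X_1,X_h)}^{x+\varepsilon}a\,dX\le\frac{b(v,x+\varepsilon)}\gamma=O(\varepsilon)+o(1).
$$

Using $a(T^2+T^{10})\le C\sqrt a$, and letting $\varepsilon\to0$ after $v\to\infty$, we obtain

$$
\int_{\max(X_1,X_h)}^{x}a\,dX\to0,\qquad\int_{\max(X_1,X_h)}^{2X_0}a\,(T^2+T^{10})\,dX\to0.\tag{29}
$$

In the present coordinates, eq. (7) implies

$$
\partial_v(P^2)+\partial_X(bP^2/2)+\tfrac12aVP^2=2P\mathcal E.
$$

Let $\chi(X)$ be a smooth non-decreasing function equal to $0$ below $X_1$ and to $1$ above $X_2$, and put

$$
J(v)=\int_{X_h}^{2X_0}\chi P^2\,dX.
$$

The horizon moves with speed $b/2$, so no flux crosses it. The flux at $2X_0$ is outward. With $2P\mathcal E\le\frac\gamma4aP^2+\frac4\gamma\mathcal E^2/a$ and eq. (29), we get

$$
\frac{dJ}{dv}\le-\frac\gamma4\int\chi\,aP^2\,dX+\frac12\int\chi'\,bP^2\,dX+o(1).\tag{30}
$$

Now $P=\sqrt X\,T_X+T/(2\sqrt X)$ and $aXT_X^2=a_X$. The second integral in eq. (30) vanishes if $X_h\ge X_2$. Otherwise eq. (29) and the monotonicity of $a$ give $a(v,X_2)=o(1)$. Since $N\le C/\sqrt a$, that integral is then at most $C\sqrt{a(v,X_2)}+o(1)=o(1)$. In the first integral we use $aP^2\ge a_X/2-CaT^2$. Hence

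$$
\frac{dJ}{dv}\le-\frac\gamma8\Big[1-a\big(v,\max(X_2,X_h)\big)\Big]+o(1).\tag{31}
$$

If $X_H\le X_2$, the right side tends to $-\gamma/8$, which is impossible because $J\ge0$. As $X_2<x$ was arbitrary, $X_H=x$.

For large $v$ we therefore have $\chi=1$ on the whole strip. Put

$$
I=-\ln a(v,X_h)=\int_{X_h}^{2X_0}XT_X^2\,dX.
$$

Eq. (13) gives $J\le CI+o(1)$, so eq. (31) becomes

$$
\frac{dJ}{dv}\le-\frac\gamma8\big(1-e^{-J/C}\big)+o(1).
$$

Hence $J\to0$. Integrating inward from $2X_0$ shows that $\psi\to0$ uniformly. It follows in turn that $I\to0$, that $a\to1$, and, by eq. (6), that $N\to\bar N$ uniformly.

Thus $\mathcal E\to0$ uniformly, while $aV/2\ge\gamma/4$ at late times. Integrating eq. (7) along outgoing rays gives $P\to0$ uniformly. Integrating it inward from $2X_0$, where $\psi_v=bZ/(2X)\to0$, gives $\psi_v\to0$. This proves eq. (11) and completes the proof of the theorem. ∎

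The final mass is controlled by the data, since monotonicity gives

$$
M(u_H,0)\le m_f\le m_B(0).
$$

A small perturbation therefore changes the mass only slightly, and this bound does not degenerate at extremality. Eq. (12) is a Penrose inequality, and the MNY holes saturate it. Such an inequality is not automatic for tachyonic potentials, as Folkestad's counterexamples in anti-de Sitter space show [16]. The tachyon mass in eq. (1) is also borderline. With any coefficient larger than $Q^2/4$ in front of $T^2$, the field $\psi$ has negative mass squared at infinity, and stability already fails at first order.

The theorem also decides the fate of an extremal hole struck by radiation. Let the data on $v=0$ be those of eq. (5) with $m=q>0$, down to $X(u_1,0)=q$, and let $T\not\equiv0$ on $u=0$. If $m_f=q$, part (i) forces $u_H=u_1$ and $X\equiv q$ on the horizon. Eq. (3) then gives $T=0$ there. The last equation in (2) is linear in $T$ and has zero data on the two null lines through $(u_1,0)$, so $T\equiv0$, a contradiction. Thus every non-zero incoming pulse turns the extremal hole into a non-extremal one, and the solution converges up to its horizon.

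The growing mode proposed in Ref. [8] is absent even at first order. For $m=q$, the potential energy of a compactly supported linear perturbation is

$$
\int\big[(X-q)^2T_X^2-T^2/4\big]dX=\int\big[(X-q)T_X+T/2\big]^2dX\ge0.
$$

The mode of Ref. [5] lies in the sector $T=0$. There every solution is locally eq. (5), by the known Birkhoff theorem [17], so a perturbation can only change the coordinates or the constants $m$ and $q$.

Setting $q=0$, we obtain the same statements for the neutral black hole of Refs. [1,2]. In that case $m_f>q$ always holds, so the convergence always extends to the horizon. This carries the linear stability results of Refs. [4,6,7] over to the nonlinear theory and to data of arbitrary size. We have not derived a rate of convergence, and we have treated only the quadratic tachyon potential. When the final hole is exactly extremal, we make no claim about convergence on the horizon itself.
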